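\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Hyperbolic spaces, products of trees and Markov convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that complete binary trees are the only obstruction to the bi-Lipschitz embeddability into Hilbert space of a subset of real hyperbolic space, and that Markov convexity gives the distortion of such a subset up to factors independent of the dimension. The same obstruction theorem holds in a Gromov hyperbolic graph if and only if the graph embeds coarsely into Hilbert space. Both characterizations fail in products of trees: the product of a tree and a plane has a doubling, Markov $2$-convex subset which embeds into no superreflexive space. This answers two questions of Lee, Naor and Peres.
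\end{abstract}

\section{Introduction}

For metric spaces $X$ and $Y$, let $c_Y(X)$ be the infimum of those $D$ for which there are $f:X\to Y$ and $\lambda>0$ with $\lambda d(x,y)\le d(f(x),f(y))\le D\lambda d(x,y)$ for all $x,y\in X$. We write $c_p(X)$ when the target is an $L_p$ space. A \emph{metric tree} is the vertex set of a weighted tree with its path metric, and $B_k$ is the unweighted complete binary tree of depth $k$.

Bourgain \cite{Bou} proved that $c_2(B_k)$ has order $\sqrt{\log k}$, and that $c_E(B_k)$ grows at least like a positive power of $\log k$ whenever the Banach space $E$ is superreflexive, that is, has an equivalent uniformly convex norm. Lee, Naor and Peres \cite{LNP} found a converse: a metric tree which does not embed into Hilbert space contains every $B_k$ with distortion arbitrarily close to $1$. They asked \cite[Problem 3]{LNP} whether binary trees are also the only obstruction for subsets of the hyperbolic plane, and for subsets of products of trees.

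We answer the first question positively, in every dimension. Let $\HH^n$, $2\le n\le\infty$, be real hyperbolic space. A \emph{hyperbolic graph} is a connected Gromov hyperbolic graph with unit edge lengths and arbitrary degrees; its subsets are sets of vertices. A map $f$ is a \emph{coarse embedding} if $\omega_1(d(x,y))\le\|f(x)-f(y)\|\le\omega_2(d(x,y))$ for some nondecreasing functions $\omega_1,\omega_2$ tending to infinity.

\begin{theorem}\label{thm:main}
Let $X$ be a subset of $\HH^n$, $2\le n\le\infty$, or of a hyperbolic graph which embeds coarsely into Hilbert space. Then the following are equivalent.
\begin{enumerate}
\item $c_2(X)=\infty$.
\item $\sup_k c_X(B_k)<\infty$.
\item $c_X(B_k)=1$ for all $k$.
\end{enumerate}
\end{theorem}

The theorem applies to hyperbolic graphs of bounded degree \cite{BS}, hence to all hyperbolic groups, and to locally finite hyperbolic graphs with an excluded minor \cite{Ost}. Its hypothesis is necessary, for each individual graph.

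\begin{theorem}\label{thm:converse}
Every hyperbolic graph which does not embed coarsely into Hilbert space has a subset $X$ with $c_2(X)=\infty$ and $c_X(B_k)\to\infty$.
\end{theorem}

Under finite-dimensionality assumptions, hyperbolic spaces are known to embed into products of trees \cite{NPSS,BDS} and into random trees \cite{KL,Gar}. We use neither type of embedding. We work with Gromov products directly, and this is why the dimension plays no role.

\subsection{Markov convexity and sharp bounds}

We use the definition of Markov convexity from \cite{LNP}, in the form given in \cite{MN}. For a Markov chain $\{Z_t\}_{t\in\Z}$, let $\widetilde Z_t(s)$ be a copy which agrees with it up to time $s$ and then continues independently. For $q\ge1$, $\Pi_q(X)$ is the least $\Pi$ such that for all chains and all maps $f$ from the state space to $X$,
\begin{equation}\label{eq:markov}
\sum_{k\ge0}\sum_{t\in\Z}\frac{\E\, d\big(f(Z_t),f(\widetilde Z_t(t-2^k))\big)^q}{2^{kq}}\le\Pi^q\sum_{t\in\Z}\E\, d\big(f(Z_t),f(Z_{t-1})\big)^q.
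\end{equation}
Throughout, $\lesssim$ and $\approx$ denote inequality and equality up to constant factors. It is proved in \cite{LNP} that $c_2(T)\approx\Pi_2(T_\R)$ for a metric tree $T$, where $T_\R$ is $T$ with its edges filled in. For a general space $X$, let $\widehat X$ be the geodesic space obtained by joining every two points $x\neq y$ by a segment of length $d(x,y)$. We also set $\mathscr B_X(c)=\sup\{k\ge 0:\ c_X(B_k)<c\}$.

\begin{theorem}\label{thm:formula}
Let $X$ be as in Theorem \ref{thm:main}, with $|X|\ge2$. For $1<p<\infty$ and $q=\max\{p,2\}$,
\begin{equation}\label{eq:formula}
c_p(X)\approx\Pi_q(\widehat X)\approx\sup\{c_p(T):\ T\text{ a finite metric tree},\ c_X(T)\le2\}.
\end{equation}
Moreover, for every $c>1$,
\begin{equation}\label{eq:binary}
\frac1c\sqrt{\log(1+\mathscr B_X(c))}\lesssim c_2(X)\lesssim\sqrt{\frac{c}{c-1}\,(1+\mathscr B_X(c))}.
\end{equation}
In $\HH^n$ the implied constants depend only on $p$. In a graph they depend only on $p$ and the graph.
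\end{theorem}

The dependence on $\mathscr B_X(c)$ in \eqref{eq:binary} is optimal on both sides, already for trees \cite{LNP}. The upper bound on $c_p(X)$ comes from a new embedding, in the tradition of the coloring embeddings of \cite{Mat,LNP}. The lower bound adapts the analysis of weak prototypes in \cite{LNP}.

The second question of Lee, Naor and Peres has a negative answer, and Markov convexity does not repair it.

\begin{theorem}\label{thm:product}
There are a metric tree $T$ and a doubling subset $X\subseteq T\times\R^2$ such that $\Pi_2(\widehat X)<\infty$, but $c_E(X)=\infty$ for every superreflexive Banach space $E$.
\end{theorem}

Since $X$ is doubling, $c_X(B_k)\to\infty$. Thus Theorems \ref{thm:main} and \ref{thm:formula} both fail in a product of three $\R$-trees, as does the theorem of Gupta, Krauthgamer and Lee \cite{GKL} that doubling trees embed into Hilbert space. For comparison, the classical doubling spaces with no superreflexive embedding are not Markov $2$-convex: see \cite{MN} for the Laakso graphs and \cite{Li} for the Heisenberg group.

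Theorem \ref{thm:product} builds on OpenAI's solution of the Lang--Plaut problem \cite{OAI}, which constructs a doubling subset of Hilbert space with no finite-dimensional embedding. The colored strips and the lexicographic extremum of derivatives in Section \ref{sec:product} come from that paper. We give the colors a tree metric and separate the strips; the separation is what makes the proof of Markov convexity work. In Section \ref{sec:two} we also observe that the horizontally distorted trees of Mendel and Naor \cite{MN} yield a failure of Theorem \ref{thm:main} with only two factors.

\subsection{Remaining questions}

\noindent{\bf Problem 1.} Is $c_2(X)\approx\Pi_2(\widehat X)$ for subsets $X$ of a product of two trees? This is the one number of factors which our results leave undecided.

\medskip
\noindent{\bf Problem 2.} Problem 3 of \cite{LNP} also asks for the obstructions in planar graphs. We do not settle this beyond the hyperbolic case.

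\section{Distortion bounds in hyperbolic spaces}

In this section we attach an integer $\nu(X)$ to a finite subset $X$ of a hyperbolic space, and show that it controls the distortion of $X$ from both sides.

\subsection{Admissible sets}

Let $Y$ be a geodesic space with base point $o$. Graphs are regarded as geodesic spaces by filling in their edges, with $o$ a vertex. Put $h(x)=d(o,x)$ and $(x|y)=\frac12(h(x)+h(y)-d(x,y))$. We assume that for some $\delta\ge1$,
\begin{equation}\label{eq:hyp}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta\qquad(x,y,z\in Y).
\end{equation}
Fix a geodesic from $o$ to each $x$, and let $x_t$ be its point at height $t\le h(x)$. Since $(x_s|x)=s$, two applications of \eqref{eq:hyp} and the triangle inequality give
\begin{equation}\label{eq:hull}
0\le d(x_s,y_t)-\big(s+t-2\min\{s,t,(x|y)\}\big)\le4\delta.
\end{equation}
For $X\subseteq Y$ write $X(t)=\{x\in X:\ h(x)\ge t\}$.

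\begin{definition}
Let $A\ge\delta$. A set $X\subseteq Y$ is \emph{$A$-admissible} if there are a Hilbert space $H$, a map $\varphi:X\to H$, and maps $u_t$ from $X(t)$ to the unit sphere of $H$, $t=0,1,2,\dots$, such that for all $x,y$ in the respective domains:
\begin{enumerate}
\item[(a)] $A^{-1}\min\{1,d(x,y)\}\le\|\varphi(x)-\varphi(y)\|\le A\min\{1,d(x,y)\}$;
\item[(b)] $\|u_t(x)-u_t(y)\|\le A\min\{1,e^{(t-(x|y))/A}\}\min\{1,d(x,y)\}$;
\item[(c)] $\|u_t(x)-u_t(y)\|\ge1$ if $(x|y)\le t-A$.
\end{enumerate}
\end{definition}

In an unweighted tree one may take $u_t(x)$ to be the basis vector indexed by $x_t$. Note that admissibility passes to subsets.

We need three standard results. The first, due to Frink \cite{Fri}, says that if a symmetric function $\kappa\ge0$ vanishes exactly on the diagonal and satisfies $\kappa(x,z)\le2\max\{\kappa(x,y),\kappa(y,z)\}$, then there is a metric $\varrho$ with $\kappa/4\le\varrho\le\kappa$. The second, due to Minty \cite{Min}, says that a $\frac12$-H\"older map from a subset of any metric space to a Hilbert space extends to the whole space with the same constant. The third \cite[Proposition 2.1]{DG} says that a connected graph embeds coarsely into Hilbert space if and only if for every $\e>0$ there is a map $\xi$ from its vertices to the unit sphere of a Hilbert space such that
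\begin{equation}\label{eq:coarse}
\|\xi(x)-\xi(y)\|\le\e\ \text{ for adjacent }x,y,\qquad \lim_{S\to\infty}\ \sup_{d(x,y)\ge S}|\langle\xi(x),\xi(y)\rangle|=0.
\end{equation}

\begin{lemma}\label{lem:admissible}
The spaces $\HH^n$, $2\le n\le\infty$, are $A$-admissible for a universal $A$. The vertex set of a hyperbolic graph which embeds coarsely into Hilbert space is $A$-admissible for some $A$.
\end{lemma}

\begin{proof}
In $\HH^n$, \eqref{eq:hyp} holds with a universal $\delta$. In the Klein model,
$$
\frac1{\cosh d(x,y)}=\sqrt{1-|x|^2}\sqrt{1-|y|^2}\sum_{m\ge0}\langle x,y\rangle^m,
$$
which is a positive definite kernel. Hence there are unit vectors $\varphi(x)$ with $\langle\varphi(x),\varphi(y)\rangle=1/\cosh d(x,y)$, and (a) follows. Put $u_t(x)=\varphi(x_t)$. Then (c) follows from \eqref{eq:hull}. Let $d=d(x,y)$ and let $\alpha$ be the angle at $o$ between $x$ and $y$. The hyperbolic law of cosines gives
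$$
\sinh\frac{d(x_t,y_t)}2=\sinh t\,\sin\frac\alpha2,\qquad \sinh^2\frac d2\ge\sinh h(x)\sinh h(y)\sin^2\frac\alpha2 .
$$
Since $\sinh t\le e^{t-s}\sinh s$ for $t\le s$, we get
$$
d(x_t,y_t)\le2e^{t-(h(x)+h(y))/2}\sinh(d/2)\le e^{t-(x|y)}\min\{1,d\}.
$$
This proves (b) for $t\le(x|y)$. It also does so for $d\le1$, because $t-(x|y)\le d$. The remaining case of (b) is trivial.

In a graph with vertex set $X$, let the vectors $\varphi(x)$ be orthonormal. Let $\varrho$ be Frink's metric for $\kappa(x,y)=2^{-(x|y)/\delta}$, $x\ne y$, and put $\varrho_t=2^{t/\delta}\varrho$. By \eqref{eq:hull}, for $x,y\in X(t)$,
$$
d(x_t,y_t)\le8\delta+2\delta\log_2\max\{1,\varrho_t(x,y)\}\le12\delta\max\{1,\varrho_t(x,y)\}^{1/2}.
$$
Take $\xi$ as in \eqref{eq:coarse} with $\e=1/(240\delta)$, and choose $S$ such that $\|\xi(x)-\xi(y)\|\ge1.4$ when $d(x,y)\ge S$. On a maximal $1$-separated subset of $(X(t),\varrho_t)$, the map $x\mapsto\xi(x_t)$ is $\frac12$-H\"older with constant $\frac1{20}$. Let $v$ be its Minty extension to $X(t)$. Comparing $x$ with a nearby point of the separated set gives $\|v(x)-\xi(x_t)\|\le0.1$. So $u_t=v/\|v\|$ satisfies
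$$
\|u_t(x)-\xi(x_t)\|\le0.2,\qquad\|u_t(x)-u_t(y)\|\le\varrho_t(x,y)^{1/2}\le2^{(t-(x|y))/(2\delta)}.
$$
Together with \eqref{eq:hull}, this gives (b) and (c) for $A=\max\{3\delta,S\}$.
\end{proof}

\subsection{The branching number}

For the rest of this section $X$ is finite, nonempty and $A$-admissible, and $r_0$ is the least power of $2$ with $r_0\ge100A^2$. Put $g(x,t)=d(x_t,X)$.

Let $r\ge1$ be a power of $2$. A \emph{node} is a pair $(x,t)$, where $t\ge0$ is a multiple of $2r$ and $x\in X(t)$. By downward induction on $t$, define $V_r(x,t)$ to be the largest value among the following options.
\begin{itemize}
\item \emph{Stop}, with value $0$. This is always available.
\item \emph{Go}, with value $V_r(x,t+2r)-1$. This is available if $x\in X(t+2r)$.
\item \emph{Fork with $y$}, with value $1+\min\{V_r(x,t+2r),V_r(y,t+2r)\}$. This is available if
$$x,y\in X(t+2r),\qquad t+r\le(x|y)<t+2r,\qquad g(x,t)\le r.$$
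\end{itemize}
The \emph{branching number} $\nu=\nu(X)$ is the maximum of $V_r(x,t)$ over all $r\ge r_0$ and all nodes.

\begin{theorem}\label{thm:upper}
For $p\ge2$ we have $c_p(X)\lesssim[\log(2+\nu)]^{1/p}$, with a constant depending only on $A$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $0<\e\le1$ and $\e\nu\ge256$, then there is a finite metric tree $T$ with $c_X(T)\le1+\e$ such that $\Pi_q(T_\R)^q\ge\frac1{16}\big(\log_2(\e\nu)-8\big)$ for all $q\ge1$.
\end{theorem}

\subsection{The embedding}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Constants in this proof depend only on $A$. Let $n$ be the least power of $2$ with $n>\nu$ and $n\ge1$, and put $N=\log(2+\nu)$.

We first select geodesic segments which take the place of color classes. For an integer $a\ge1$, let $r(a)$ be the largest power of $2$ dividing $a$, and put $a^-=a-r(a)$ and $I_a=[a,a+r(a))$. If $a^->0$ then $I_a\subseteq I_{a^-}$. If $b\in I_a$ is an integer, then $a$ occurs in the sequence $b,b^-,(b^-)^-,\dots$.

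We construct sets $P_a\subseteq X(a+r(a))$ in which distinct points have Gromov product less than $a$. Let $P_0=\emptyset$. For $a\ge1$ and $r=r(a)$, start with $P_{a^-}$ and scan the other points $x\in X(a+r)$ in nonincreasing order of $V_r(x,a+r)$. Add $x$ if $(x|z)<a$ for every $z$ already present. The resulting set is $P_a$. By construction, for each $x\in X(a+r)$ there is $z\in P_a$, possibly $x$ itself, such that
\begin{equation}\label{eq:greedy}
(x|z)\ge a,\qquad\text{and either }z\in P_{a^-}\text{ or }V_r(z,a+r)\ge V_r(x,a+r).
\end{equation}
Call $(z,a)$ a \emph{leader} if $z\in P_a\setminus P_{a^-}$. It is \emph{present} at the heights $t\in I_a$, and its \emph{age} there is $t-a$.

\begin{claim}\label{cl:unique}
If the leaders $(z,a)$ and $(z',b)$ are present at a common height and $(z|z')\ge\max\{a,b\}$, then they are equal.
\end{claim}
\begin{proof}
Say $a\le b$. Then $b\in I_a$, so $z,z'\in P_b$, and therefore $z=z'$. If $a<b$ then $z\in P_a\subseteq P_{b^-}$, a contradiction.
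\end{proof}

For integers $j,t\ge0$ define $\mathcal A_{j,t}\subseteq X(t)$ as follows. If $2^j<8nr_0$, let $\mathcal A_{j,t}=X(t)$. Otherwise put
$$\mathcal W_j=\Big[\frac{2^j}{32n},\ 32\cdot2^j\Big],$$
and let $z\in\mathcal A_{j,t}$ if either $g(z,t)\in\mathcal W_j$, or some leader $(z,a)$ is present at $t$ with age in $\mathcal W_j$. For $x\in X(t)$ set
$$
\theta_{j,t}(x)=\max\big\{0,\ 1-2\,\mathrm{dist}\big(u_t(x),u_t(\mathcal A_{j,t})\big)\big\},
$$
with $\theta_{j,t}=0$ if $\mathcal A_{j,t}$ is empty.

\begin{claim}\label{cl:overlap}
For each $t$ and $x\in X(t)$, there are $O(N)$ values of $j$ with $\theta_{j,t}(x)>0$.
\end{claim}
\begin{proof}
There are $O(N)$ values with $2^j<8nr_0$. For every other such $j$ we have $\min\mathcal W_j\ge25A$, and there is $z_j\in\mathcal A_{j,t}$ with $\|u_t(x)-u_t(z_j)\|<\frac12$. By (c), all Gromov products among $x$ and the points $z_j$ exceed $t-A$. Hence $|g(z_j,t)-g(x,t)|\le6A$ by \eqref{eq:hull}. So if $g(z_j,t)\in\mathcal W_j$, then $\mathcal W_j$ meets $[g(x,t)/2,2g(x,t)]$, which happens for $O(N)$ values of $j$. The remaining $z_j$ come from leaders of age at least $A$. By Claim \ref{cl:unique} these are all the same leader, and its age lies in $O(N)$ of the intervals $\mathcal W_j$.
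\end{proof}

Consider the space $\ell_p(H)$ with coordinates indexed by pairs of integers $(j,k)$; it embeds isometrically into $L_p$. Write $k(j,t)=2^j\lfloor t/2^j\rfloor$ and define
$$
v_t(x)=\sum_{j\ge0}\theta_{j,t}(x)\,u_{k(j,t)}(x)\otimes e_{j,k(j,t)},\qquad F(x)=\sum_{0\le t<h(x)}\min\{1,h(x)-t\}\,v_t(x).
$$
Fix $x,y\in X$ and write $d=d(x,y)$ and $m=(x|y)$.

\begin{claim}\label{cl:lip}
$\|F(x)-F(y)\|\lesssim N^{1/p}d$.
\end{claim}
\begin{proof}
Assume that $h(x)\le h(y)$. By Claim \ref{cl:overlap}, property (b) and the inequality $k(j,t)\le t$,
$$
\|v_t(y)\|\lesssim N^{1/p},\qquad\|v_t(x)-v_t(y)\|\lesssim N^{1/p}\min\{1,e^{(t-m)/A}\}\min\{1,d\}.
$$
Summing over $t$ gives
$$
\|F(x)-F(y)\|\lesssim N^{1/p}\big[h(y)-h(x)+(1+h(x)-m)\min\{1,d\}\big],
$$
and $h(x)-m\le d$.
\end{proof}

\begin{claim}\label{cl:colip}
If $d\ge100A$ and $|h(x)-h(y)|\le d/2$, then $\|F(x)-F(y)\|\gtrsim d$.
\end{claim}
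\begin{proof}
Let $\rho=\min\{h(x),h(y)\}-m$, so that $\rho\ge d/4$. Choose $R=2^j\in(\rho/8,\rho/4]$ and a multiple $k$ of $R$ such that $J=[k,k+R)\subseteq[m+\rho/2,m+\rho]$.

Call $x$ \emph{old} if some leader $(z,a)$ with $a\le m-2\delta$ is present at a height $t\in J$ and satisfies $(x|z)\ge t$. Define this for $y$ in the same way. Suppose that both are old, with leaders $(z,a)$ and $(z',b)$. These are both present at $m$, and $(z|z')\ge m-2\delta$. So $z=z'$ by Claim \ref{cl:unique}. But then \eqref{eq:hyp} gives $m\ge m+\rho/2-\delta$, which is false. We may therefore assume that $x$ is not old.

The $(j,k)$ coordinate of $F(x)-F(y)$ is $\alpha u_k(x)-\beta u_k(y)$, where $\alpha=\sum_{t\in J\cap\Z}\theta_{j,t}(x)$ and $\beta\ge0$. By (c), $\langle u_k(x),u_k(y)\rangle\le\frac12$, so this coordinate has norm at least $\alpha/2$. It suffices to prove that $\alpha\ge R/64$.

If $R<8nr_0$ then $\alpha=R$. Otherwise put $r=R/(8n)\ge r_0$, so that $\mathcal W_j=[r/4,32R]$, and cut $J$ into $4n$ blocks $[t,t+2r)$. Call a block \emph{good} if it contains at least $r/4$ integers $s$ with $\theta_{j,s}(x)\ge\frac12$. Given a block, put $a=t+r$. Then $r(a)=r$ and $a^-=t$. Take $z$ as in \eqref{eq:greedy}. The block is good in each of the following cases.

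\smallskip
\noindent{\bf Case 1.} $g(x,t)>r$. For integers $s\in[t,t+r/2]$ we have $r/2\le g(x,s)\le h(x)-m\le d\le32R$. So $x\in\mathcal A_{j,s}$ and $\theta_{j,s}(x)=1$.

\smallskip
\noindent{\bf Case 2.} $z\in P_t$, or $(x|z)\ge t+2r$. If $z\in P_t$, put $t'=t$; there is a leader $(z,b)$ with $I_b\supseteq I_t\supseteq[t,t+2r)$. If $z\notin P_t$, put $t'=b=a$. Either way, at each integer $s\in[t'+r/4,t'+r/2]$ the leader $(z,b)$ is present, has age at least $r/4$, and satisfies $(x|z)\ge s+r/2$. As $x$ is not old, this age is at most $\rho+2\delta\le32R$. So $z\in\mathcal A_{j,s}$. By (b), $\|u_s(x)-u_s(z)\|\le Ae^{-r/(2A)}\le\frac14$, whence $\theta_{j,s}(x)\ge\frac12$.

\smallskip
If neither case holds, then the fork with $z$ is available at $(x,t)$, and \eqref{eq:greedy} gives $V_r(x,t)\ge V_r(x,t+2r)+1$. Every block satisfies $V_r(x,t)\ge V_r(x,t+2r)-1$. So if there are $G$ good blocks, then
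$$n>V_r(x,k)\ge(4n-G)-G.$$
Thus $G\ge n$, and $\alpha\ge nr/8=R/64$.
\end{proof}

Now consider the map $(F,h,\varphi)$. It is $O(N^{1/p})$-Lipschitz by Claim \ref{cl:lip}. It contracts distances by at most a constant factor: use $\varphi$ when $d<100A$, use $h$ when $|h(x)-h(y)|>d/2$, and use Claim \ref{cl:colip} otherwise.
\end{proof}

\subsection{Extracting a tree}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $r\ge r_0$ and a node at which $V_r=\nu$. Starting there and following an optimal option at every step, we obtain a finite rooted tree $\mathcal S$ with unit edges, whose vertices are labelled by nodes. A stop has no children, a go has one, and a fork has two. By the maximality of $\nu$, the root is a fork. On each root-leaf path, the number of forks exceeds the number of go vertices by at least $\nu$.

If $(z,t')$ is a strict descendant of $(x,t)$, then
\begin{equation}\label{eq:desc}
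(x|z)\ge t+r-\delta.
\end{equation}
Indeed, the relevant child $(y,t+2r)$ satisfies $(x|y)\ge t+r$, and $(y|z)\ge t+2r$ by induction.

Let $(z,t)$ and $(z',t')$ be vertices whose last common ancestor has height $s$. We claim that
\begin{equation}\label{eq:meet}
s\le\min\{t,t',(z|z')\}\le s+3r.
\end{equation}
If one is an ancestor of the other, this follows from \eqref{eq:desc}. Otherwise they lie in the subtrees of the two children $(x,s+2r)$ and $(y,s+2r)$ of a fork, and $(z|z')\ge s+r-2\delta$. In the other direction,
$$
s+2r>(x|y)\ge\min\{(x|z),(z|z'),(z'|y)\}-2\delta.
$$
The term $(x|z)$ can be omitted if $z=x$, and is at least $s+3r-\delta$ otherwise. The same holds for $(z'|y)$. Hence $(z|z')\le s+2r+2\delta$, which proves \eqref{eq:meet}.

Send each fork $(z,t)$ to a point of $X$ within distance $r$ of $z_t$, and call this map $\psi$. By \eqref{eq:hull} and \eqref{eq:meet}, all forks $v,w$ satisfy
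\begin{equation}\label{eq:additive}
\Big|\frac{d(\psi(v),\psi(w))}{2r}-d_{\mathcal S}(v,w)\Big|\le4.
\end{equation}

Let $K=\lceil12/\e\rceil$, so that $K\le13/\e$ and $\nu\ge16K$. Mark the root and proceed downwards. Mark a fork if its last marked ancestor is at least $K$ steps above it; otherwise delete one of its two subtrees. Let $T$ be the set of marked vertices, each joined to its last marked ancestor. Only marked vertices now have two children, so $T$ is a metric tree and $T_\R$ is the subtree of $\mathcal S$ that it spans. Distinct marked vertices are at distance at least $K$. By \eqref{eq:additive}, $c_X(T)\le\frac{K+4}{K-4}\le1+\e$.

Let $Z_i$ be the root for $i\le0$, and afterwards let it move to a uniformly random child in the pruned tree. We continue to call unmarked forks forks. Let $\tau$ be the first time at which forks outnumber go vertices by at least $\nu/2$ among $Z_0,\dots,Z_{\tau-1}$. Then $\tau\ge\nu/2$, and every path from $Z_\tau$ to a leaf contains at least $\nu/2-1$ forks. Every fork is fewer than $K$ steps below a marked vertex. So the walk remains in $T_\R$ until time $\tau+\lfloor\nu/4\rfloor$, at which we freeze it. The result is a Markov chain, since a vertex determines its ancestors. For this chain the sum on the right of \eqref{eq:markov} is at most $2\E\tau$.

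Call a time $i\ge0$ \emph{promising} if $Z_{i'}$ is marked for some $i'\in[i,i+K)$ with $i'<\tau$. This event is determined by $Z_i$, because the walk is deterministic until it reaches a marked vertex. At least $\tau/2$ forks, and hence at least $\tau/(2K)$ marked vertices, are visited before time $\tau$. So there are at least $\tau/2-K\ge\tau/4$ promising times.

Let $2K\le2^k\le\nu/4$. If $i$ is promising, then with probability $\frac12$ the chains $Z$ and $\widetilde Z(i)$ separate at the next marked vertex. Both keep moving until time $i+2^k$, when their distance is at least $2(2^k-K)\ge2^k$. Thus each such $k$ contributes at least $\E\tau/8$ to the left side of \eqref{eq:markov}. The number of these $k$ is at least $\log_2(\nu/K)-4\ge\log_2(\e\nu)-8$.
\end{proof}

\section{Characterizing the distortion}

We now deduce Theorems \ref{thm:main}--\ref{thm:formula}, using two results of \cite{LNP}. First, $\Pi_q(L_p)<\infty$ for $1<p<\infty$ and $q=\max\{p,2\}$ (see also \cite{MN}), so that $\Pi_q(M)\lesssim c_p(M)$ for every metric space $M$. Second, every metric tree $T$ satisfies
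\begin{equation}\label{eq:LNP}
c_2(T)^2\lesssim\frac c{c-1}\,(1+\mathscr B_T(c))\qquad(c>1).
\end{equation}
We also use the standard fact that $c_p(X)$ is the supremum of $c_p$ over finite subsets of $X$.

\begin{lemma}\label{lem:hat}
Every metric space $X$ satisfies $c_p(\widehat X)\lesssim c_p(X)$.
\end{lemma}
\begin{proof}
Let $f:X\to L_p$ be noncontracting and $D$-Lipschitz, and extend it linearly along each segment. For a segment $e$, let $b_e(u)=d(u,X)$ if $u\in e$, and $b_e(u)=0$ otherwise. Put $b=(b_e)_e$, with values in $\ell_p$. The map $(f,Db)$ is $2D$-Lipschitz, and does not contract distances within a segment. If $u,v$ lie on different segments, then passing to their nearest endpoints gives
$$
d(u,v)\le\|f(u)-f(v)\|+(D+1)\big(d(u,X)+d(v,X)\big)\le\|f(u)-f(v)\|+4D\|b(u)-b(v)\|.
$$
So the distortion is $O(D)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formula} and \ref{thm:main}]
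By Lemma \ref{lem:hat}, the second quantity in \eqref{eq:formula} is $O(c_p(X))$, and the third is at most $2c_p(X)$. Both are at least $1$; for the second, use a chain which makes a single jump with probability $\frac12$. The lower bound in \eqref{eq:binary} is Bourgain's theorem. It remains to bound the distortion from above, and for this we may assume that $X$ is finite. By Lemma \ref{lem:admissible}, Theorem \ref{thm:upper} and the inequality $c_p\le c_2$, we have $c_p(X)^q\lesssim\log(2+\nu)$.

Fix $0<\e\le1$. Let $T$ be the tree of Theorem \ref{thm:lower}, or a single point if $\e\nu<256$. Then
\begin{equation}\label{eq:key}
c_p(X)^q\lesssim\log(2/\e)+\Pi_q(T_\R)^q.
\end{equation}
The embedding of $T$ into $X$ extends, segment by segment, to an embedding of $T_\R\subseteq\widehat T$ into $\widehat X$ with the same distortion. Hence $\Pi_q(T_\R)\le2\Pi_q(\widehat X)$. Also $\Pi_q(T_\R)\lesssim c_p(T)$ by Lemma \ref{lem:hat}. Taking $\e=1$ proves \eqref{eq:formula}.

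Next take $p=2$ and $\e=\frac14\min\{1,c-1\}$. Then $(1+\e)^2<c$, so $\mathscr B_T(1+\e)\le\mathscr B_X(c)$, and \eqref{eq:binary} follows from \eqref{eq:key} and \eqref{eq:LNP}.

In Theorem \ref{thm:main}, the implication $1\Rightarrow3$ follows from \eqref{eq:binary}, $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ is Bourgain's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $S_t$ be the set of vertices at height $t$. We first show that $\sup_tc_2(S_t)=\infty$. Otherwise there are noncontracting $D$-Lipschitz maps $f_t$ from $S_t$ to Hilbert space, with $D$ independent of $t$. For $\lambda>0$ choose unit vectors $\xi_t(x)$, $x\in S_t$, with $\langle\xi_t(x),\xi_t(y)\rangle=\exp(-\lambda\|f_t(x)-f_t(y)\|^2)$. For $t<0$ put $x_t=o$ and $\xi_t=\xi_0$. Given an integer $L\ge1$, let
$$
\xi(x)=L^{-1/2}\sum_{h(x)-L<t\le h(x)}\xi_t(x_t)\otimes e_t .
$$
Then $\langle\xi(x),\xi(y)\rangle\ge(1-1/L)e^{-4\lambda D^2L^2}$ for adjacent $x,y$, while $0\le\langle\xi(x),\xi(y)\rangle\le e^{-\lambda(d(x,y)-2L)^2}$ for $d(x,y)\ge2L$. Taking $L$ large and then $\lambda$ small gives \eqref{eq:coarse}, contrary to the hypothesis.

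Since $c_2(S_t)\le2t$ for $t\ge1$, we can choose heights with $t_{i+1}\ge2t_i$ and $c_2(S_{t_i})\to\infty$. Let $X=\bigcup_iS_{t_i}$, so that $c_2(X)=\infty$. Suppose that $y_0,\dots,y_\ell\in X$ satisfy $\lambda|i-j|\le d(y_i,y_j)\le D\lambda|i-j|$, where now $\lambda>0$ and $D\ge1$ are arbitrary. It suffices to bound $\ell$ in terms of $D$ and $\delta$, since $B_k$ contains a path of length $2k$.

If the points meet several spheres, let $t$ be the largest radius among them. Some step has length at least $t/2$, so $\lambda\ell\le2t\le4D\lambda$. If they lie on one sphere, then iterating \eqref{eq:hyp} gives $\lambda\ell\le D\lambda+2\delta\lceil\log_2\ell\rceil$. As $D\lambda\ge1$, this implies $\ell\le D(1+2\delta\lceil\log_2\ell\rceil)$.
\end{proof}

\section{Products of trees}\label{sec:product}

\subsection{The construction}

Let $M_n$ be the tree $B_n$ with edges of length $\frac1{2n}$, together with a vertex $*$ joined to the root by an edge of length $1$. Its nonzero distances lie in $[\frac1{2n},2]$. The $N=|B_n|$ vertices other than $*$ are called \emph{colors}, and are numbered by the residues modulo $N$. For an integer $W\ge1$, the \emph{pattern} $(n,W)$ consists of the horizontal and vertical strips
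$$
\R\times(10l,\,10l+1),\qquad\big(10lW,\,(10l+1)W\big)\times\R\qquad(l\in\Z),
$$
both of which receive the color $l$ modulo $N$. Let $U_i$ be the union of the strips of color $i$, and let $U_*=\R^2$.

Fix a sequence $(n_j,W_j)_{j\ge1}$ in which every pair of positive integers occurs infinitely often. Write $d_j$ for the metric of $M_{n_j}$ and $U^j_i$ for the sets of the $j$th pattern. Put $a_1=1$ and $a_{j+1}=a_j/(100n_j)$.

The vertices of $T$ are the sequences $w\in\prod_jM_{n_j}$ which are eventually equal to $*$. Whenever $i,i'$ are adjacent in $M_{n_j}$, join $(w_1,\dots,w_{j-1},i,*,\dots)$ to $(w_1,\dots,w_{j-1},i',*,\dots)$ by an edge of length $a_jd_j(i,i')$. This defines a tree. In the metric
$$\sigma(w,w')=\max_ja_jd_j(w_j,w'_j),$$
the maximum is attained at the first index $j$ where $w$ and $w'$ differ, and $\sigma\le d_T\le\sigma+4\sum_{i>j}a_i\le2\sigma$. Define
$$
X=\{(w,z)\in T\times\R^2:\ z\in a_jU^j_{w_j}\text{ for all }j\}.
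$$
The assertions of Theorem \ref{thm:product} are bi-Lipschitz invariant, so we give $X$ the metric $\sigma(w,w')+|z-z'|$. The theorem is the combination of Lemma \ref{lem:doubling} and Propositions \ref{prop:convex} and \ref{prop:nonembed}.

\begin{lemma}\label{lem:doubling}
$X$ is doubling.
\end{lemma}
\begin{proof}
Consider a ball of radius $\rho$. The coordinates $w_j$ with $a_j/(2n_j)>\rho$ are constant on it. Those with $a_j\le\rho/20$ contribute at most $\rho/10$ to $\sigma$. At most one index $j$ remains. The planar projection of the ball meets $O(1)$ strips of the $j$th pattern scaled by $a_j$, so $w_j$ takes $O(1)$ values. Fixing this value and a planar cell of diameter $\rho/10$ divides the ball into $O(1)$ sets of diameter at most $\rho/5$.
\end{proof}

\subsection{Markov convexity}

The main point is that the tree coordinate can hardly change along a straight path.

\begin{lemma}\label{lem:straight}
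Let $(w^0,z^0),\dots,(w^m,z^m)\in X$ have consecutive distances at most $\beta$, and suppose that all the $z^i$ lie within distance $\beta$ of one line. Then $\sigma(w^0,w^m)\le8\beta$.
\end{lemma}
\begin{proof}
Fix $j$, write $W=W_j$, and rescale so that $a_j=1$. We must show that $d_j(w^0_j,w^m_j)\le8\beta$, so assume that $\beta<\frac14$. If some $w^i_j$ is $*$, then all of them are. Otherwise choose for each $i$ a strip of color $w^i_j$ containing $z^i$. Form a graph on the chosen strips by joining distinct strips which occur consecutively. This graph is connected. Adjacent strips are perpendicular, their colors are at distance at most $\beta$, and the line has a point within distance $\frac12$ of both.

Suppose that the graph has a simple path on four vertices. Up to reversal it has the form $H,V,H',V'$, with $H,H'$ horizontal. The points of the line associated with $HV$ and $VH'$ differ by at least $8$ vertically and by at most $2W$ horizontally. Those associated with $VH'$ and $H'V'$ differ by at most $2$ vertically and by at least $8W$ horizontally. So the absolute slope of the line is at least $4/W$ and at most $1/(4W)$, which is impossible. Hence the graph has diameter at most $2$, and $d_j(w^0_j,w^m_j)\le2\beta$.
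\end{proof}

Extend the planar coordinate $z$ linearly along the segments of $\widehat X$, and let $b=(b_e)_e$ be as in Lemma \ref{lem:hat}, with values in $\ell_2$. Then $\Phi=(z,b)$ is a $2$-Lipschitz map from $\widehat X$ to a Hilbert space. For a Hilbert-valued function $f$ and an interval $I$, let $\beta_f(I)=\inf_L\sup_I\|f-L\|$, where $L$ ranges over affine functions.

\begin{lemma}\label{lem:fork}
If the continuous paths $\gamma,\gamma':[-1,1]\to\widehat X$ agree on $[-1,0]$, then
$$d(\gamma(1),\gamma'(1))\lesssim\beta_{\Phi\circ\gamma}([-1,1])+\beta_{\Phi\circ\gamma'}([-1,1]).$$
\end{lemma}
\begin{proof}
An affine function bounded by $\beta$ on $[-1,0]$ is bounded by $3\beta$ on $[-1,1]$. So it suffices to show that $d(\gamma(1),\gamma'(1))\lesssim\beta$ whenever $\Phi\circ\gamma$ and $\Phi\circ\gamma'$ are within $\beta>0$ of the same affine function $L$. Let $L_e$ be its coordinate corresponding to the segment $e$. Note that $L_e\ge-\beta$.

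We claim that there is $t_1\in[0,1]$ such that $d(\gamma(t_1),\gamma'(t_1))\le8\beta$ and, if $t_1<1$, both paths stay within $4\beta$ of $X$ on $[t_1,1]$. If $L_e(0)\le\beta$ for all $e$, then $L_e\le3\beta$ on $[0,1]$, and we take $t_1=0$.

Otherwise fix $e$, of length $\ell$, with $L_e(0)>\beta$, and let $t_1=\sup\{t\in[0,1]:\ L_e(t)>\beta\}$. Both paths lie in $e$ during $[0,t_1]$. If neither visits the midpoint of $e$ in this period, they remain in the same half of $e$, and their distance at $t_1$ is at most $2\beta$. If one visits the midpoint at time $t_*$, then $L_e(t_*)\ge\ell/2-\beta$ and $L_e(-1)\le\ell/2+\beta$. So $L_e(t_1)\ge\ell/2-3\beta$, and both paths are within $4\beta$ of the midpoint at time $t_1$. Finally, if $t_1<1$, then $L_e$ is decreasing and is at most $\beta$ on $[t_1,1]$. The paths then lie in $e$ throughout $[-1,0]$, so $L_{e'}\le3\beta$ on $[0,1]$ for every $e'\ne e$. This proves the claim.

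If $t_1=1$ we are done. Otherwise, sample each path finely on $[t_1,1]$ and move the samples to nearest points of $X$. Lemma \ref{lem:straight}, applied with $9\beta$, shows that the tree coordinate changes by $O(\beta)$ along each of the two sequences. Their final tree coordinates are therefore $O(\beta)$ apart. So are their final planar coordinates, since both are within $O(\beta)$ of the planar part of $L(1)$.
\end{proof}

We combine this with a classical square function estimate (compare \cite{Jon}), whose proof we include.

\begin{lemma}\label{lem:jones}
Every locally Lipschitz Hilbert-valued function $f$ on $\R$ satisfies
$$\sum_{k\ge0}\sum_{t\in\Z}4^{-k}\beta_f([t-2^k,t+2^k])^2\lesssim\int_\R\|f'\|^2.$$
\end{lemma}
\begin{proof}
For $J=[a,b]$ let $\Delta(J)=\|f(\frac{a+b}2)-\frac{f(a)+f(b)}2\|$. Bessel's inequality for the Haar system gives $\sum_J\Delta(J)^2/|J|\le\int\|f'\|^2$, where $J$ ranges over the dyadic intervals. For dyadic $I$, successive linear interpolation gives
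$$\beta_f(I)\le\sum_{i\ge0}\max\{\Delta(J):\ J\subseteq I,\ |J|=2^{-i}|I|\}.$$
By Cauchy--Schwarz, $\beta_f(I)^2/|I|\lesssim\sum_{J\subseteq I}(|J|/|I|)^{1/2}\Delta(J)^2/|J|$. Summing over $I$ yields $\sum_I\beta_f(I)^2/|I|\lesssim\int\|f'\|^2$. Now average over the translates of the dyadic grid by $0,1,\dots,2^m-1$, and let $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:convex}
$\Pi_2(\widehat X)<\infty$.
\end{proposition}
\begin{proof}
Fix a constant speed geodesic between each ordered pair of points of $\widehat X$. Use these to extend the image of a Markov chain to a random path $\gamma:\R\to\widehat X$. The copy which splits off at time $t$ gives a path with the same law, equal to $\gamma$ up to time $t$. Apply Lemma \ref{lem:fork} on $[t-2^k,t+2^k]$, and then Lemma \ref{lem:jones}. Up to a constant, the left side of \eqref{eq:markov} with $q=2$ is at most
$$
\E\sum_{k\ge0}\sum_{t\in\Z}4^{-k}\beta_{\Phi\circ\gamma}([t-2^k,t+2^k])^2\lesssim\E\int_\R\|(\Phi\circ\gamma)'\|^2\le4\sum_{t\in\Z}\E\,d(\gamma(t),\gamma(t-1))^2,
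$$
as required.
\end{proof}

\subsection{Non-embeddability}

The next argument follows the scheme of \cite{OAI}, with uniform convexity in place of the Euclidean variance identity.

\begin{proposition}\label{prop:nonembed}
$X$ has no bi-Lipschitz embedding into a uniformly convex Banach space $E$.
\end{proposition}
\begin{proof}
Suppose that $f:X\to E$ is noncontracting and $D$-Lipschitz. We will show that $c_E(B_n)\le2D+1$ for all $n$, contradicting Bourgain's theorem.

Uniform convexity enters as follows. For each $\eta>0$ there is $\eta'>0$ such that, if $1\le\|v\|\le D$ and $Z$ is a random vector with $\|Z\|\le D$, then
\begin{equation}\label{eq:uc}
\|\E Z-v\|\le\eta'\ \text{ and }\ \E(\|Z\|-\|v\|)_+\le\eta'\quad\Longrightarrow\quad\E\|Z-v\|\le\eta.
\end{equation}
Indeed, a norming functional $v^*$ of $v$ satisfies $\E\big|\|v\|-v^*(Z)\big|\le3\eta'$. So as $\eta'\to0$, with probability $1-o(1)$ we have $\|Z\|\le\|v\|+o(1)$ and $\|Z+v\|\ge2\|v\|-o(1)$. These force $\|Z-v\|=o(1)$.

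For each $w$ the set $\Omega_w=\{z:\ (w,z)\in X\}$ is open. As $E$ is reflexive, the Lipschitz map $f_w=f(w,\cdot)$ is differentiable almost everywhere on $\Omega_w$. Let $K\subseteq[1,D]^2$ be the closure of the set of pairs $(\|\partial_1f_w(z)\|,\|\partial_2f_w(z)\|)$, over all $w$ and all points of differentiability. Let $(S_1,S_2)$ be the lexicographically largest point of $K$. By compactness, for every $\kappa>0$ there is $C_\kappa$ such that
\begin{equation}\label{eq:lex}
(s_2-S_2)_+\le\kappa+C_\kappa(S_1-s_1)\qquad\text{for all }(s_1,s_2)\in K.
\end{equation}

Fix $n$, and let $N=|B_n|$ and $\eta=1/(160nN^2)$. We will choose a large integer $W$, and then a large integer $k$. The rectangle $Q=[0,10NWk]\times[0,10Nk]$ consists of $k^2$ period cells of the pattern $(n,W)$. Choose $w$ and $z$ such that the derivative $\Lambda$ of $f_w$ at $z$ has $\|\Lambda e_1\|$ and $\|\Lambda e_2\|$ within $1/k$ of $S_1$ and $S_2$. Take $j$ with $(n_j,W_j)=(n,W)$ and $w_j=*$, and let $z'$ be a point of $a_j(10NW\Z\times10N\Z)$ nearest to $z$. If $j$ is large enough, then $z'+a_jQ\subseteq\Omega_w$ and
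$$
\big\|a_j^{-1}\big(f_w(z'+a_jy)-f_w(z')\big)-\Lambda y\big\|\le1\qquad(y\in Q).
$$
For a color $i$, let $w(i)$ be $w$ with its $j$th entry changed to $i$. On $Q\cap U_i$ define
$$
f_i(y)=a_j^{-1}\big(f_{w(i)}(z'+a_jy)-f_w(z')\big),\qquad g_i=f_i-\Lambda.
$$
Then $\|g_i\|\le3D$, the pair $(\|\partial_1f_i\|,\|\partial_2f_i\|)$ lies in $K$ almost everywhere, and
\begin{equation}\label{eq:cross}
d_j(i,i')\le\|g_i(y)-g_{i'}(y)\|\le Dd_j(i,i')\qquad(y\in Q\cap U_i\cap U_{i'}).
\end{equation}

Let $\E_i^H$ and $\E_i^V$ denote averages over the horizontal and the vertical strips of color $i$ in $Q$. Integrating along segments, and using $\|g_i\|\le3D$, we get
\begin{equation}\label{eq:means}
\|\E^H_i\partial_1g_i\|\le\frac Dk,\qquad\|\E^V_i\partial_1g_i\|\le\frac{6D}W,\qquad\|\E^V_i\partial_2g_i\|\le\frac Dk.
\end{equation}
The middle bound gives $\E^V_i(S_1-\|\partial_1f_i\|)\le6D/W+1/k$. So by \eqref{eq:lex},
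$$
\E^V_i\big(\|\partial_2f_i\|-\|\Lambda e_2\|\big)_+\le\kappa+C_\kappa\Big(\frac{6D}W+\frac1k\Big)+\frac1k.
$$
Take $\eta'$ from \eqref{eq:uc}, put $\kappa=\eta'/3$, and fix $W$ with $6DC_\kappa/W\le\eta'/3$. For large $k$, \eqref{eq:uc} and the last bound in \eqref{eq:means} give $\E^V_i\|\partial_2g_i\|\le\eta$. Next, $\|\partial_1f_i\|\le S_1\le\|\Lambda e_1\|+1/k$. As $W$ is now fixed, \eqref{eq:uc} with $\eta/W$ in place of $\eta$ and the first bound in \eqref{eq:means} give $\E^H_i\|\partial_1g_i\|\le\eta/W$ for large $k$.

Choose a period cell of $Q$ uniformly at random. For each color $i$, choose a uniformly random horizontal segment crossing the cell inside its horizontal strip of color $i$, and likewise a vertical segment. Let $\Gamma_i$ be the union of these two segments. The expected sum over $i$ of the variation of $g_i$ along $\Gamma_i$ is at most
$$N\Big(10NW\cdot\frac\eta W+10N\eta\Big)=\frac1{8n}.$$
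So for some choice, each $g_i$ is within $\frac1{8n}$ of a constant $v_i$ on $\Gamma_i$. Any two of the sets $\Gamma_i$ intersect, and distinct colors are at distance at least $\frac1{2n}$. Hence \eqref{eq:cross} gives
$$\tfrac12d_j(i,i')\le\|v_i-v_{i'}\|\le\big(D+\tfrac12\big)d_j(i,i').$$
Thus $c_E(B_n)\le2D+1$.
\end{proof}

\subsection{Two factors}\label{sec:two}

The following space is a version of the horizontally distorted trees of Mendel and Naor \cite{MN}, who determined much more precisely how binary trees embed into such spaces. We only add the observation that it lies in the product of a tree and a line, and a short proof of what is needed here.

\begin{proposition}
There are a metric tree $T$ and a set $X\subseteq T\times\Z$ such that $c_X(B_k)\to\infty$ and $c_E(X)=\infty$ for every superreflexive $E$.
\end{proposition}
\begin{proof}
Let $T$ be the infinite binary tree in which the edges ending at depth $k$ have length $\e_k=1/\log\log(k+20)$. Write $|v|$ for the depth of $v$ and $h(v)$ for its distance from the root. Let $X=\{(v,|v|):\ v\in T\}$, with the sum metric. Its first $k$ levels form a copy of $B_k$ with distortion at most $2/\e_k$. By Bourgain's theorem, $c_E(X)\ge\e_kc_E(B_k)/2\to\infty$.

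Suppose that $c_X(B_k)<D$ for all $k$, and put $\e=1/(12D)$. Only finitely many vertices $v$ have $\e_{|v|}>\e$. Passing to a subtree of a large $B_k$, we obtain for each $m$ an embedding of $B_m$ which avoids them and multiplies distances by factors in some interval $[\lambda,D\lambda]$. Let $v_0,\dots,v_\ell$ be the image of a geodesic of $B_m$, with $\ell\ge8D$. All the $h(v_i)$ are within $\e D\lambda\ell$ of $h(v_0)$. Hence the last common ancestor of any two consecutive $v_i$, and so also that of $v_0$ and $v_\ell$, has height at least $h(v_0)-\e D\lambda\ell-D\lambda$. Therefore
$$d_T(v_0,v_\ell)\le3\e D\lambda\ell+2D\lambda\le\lambda\ell/2,$$
and the depths of $v_0$ and $v_\ell$ differ by at least $\lambda\ell/2\ge4D\lambda$. Now $B_m$ has $2^{m-\lceil4D\rceil}$ leaves at mutual distance at least $8D$, and the depths of their images lie in an interval of length $2mD\lambda$. So $2^{m-\lceil4D\rceil}\le m/2+1$, which fails for large $m$.
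\end{proof}

\end{document}
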